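\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\SInd}{\mathrm{SInd}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\spn}{\mathrm{span}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\larc}[1]{\overset{#1}{\frown}}
\newcommand{\One}{\mathbf{1}}
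\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Branching rules for pattern subgroups\\ of unipotent upper-triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thiem's branching rule restricts a one-arc supercharacter of the unipotent upper-triangular group $U_n(q)$ to a parabolic subgroup. This paper gives a cancellation-free rule for restricting any supercharacter to any pattern subgroup whose poset avoids one ordered four-point configuration, together with a greedy test for when a coefficient is nonzero. The hypothesis is sharp: for the blow-ups of the excluded configuration, branching coefficients count the solutions of arbitrary systems of polynomial equations. For supercharacters with one arc, we obtain a decomposition into irreducible characters with no hypothesis on the pattern subgroup.
\end{abstract}

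\section{Introduction}

The supercharacters of Andr\'e \cite{An95} and Yan \cite{Ya01} give the group $U_n(q)$ of unipotent upper-triangular matrices a character theory indexed by labeled set-partitions. Diaconis and Isaacs \cite{DI08} extended the construction to a class of groups that includes the pattern subgroups $U_\cP\subseteq U_n(q)$, one for each poset $\cP$ compatible with the usual order on $\{1,\ldots,n\}$. They showed that
$$\Res^{U_n}_{U_\cP}(\chi^\lambda)=\sum_\nu c^\lambda_\nu\chi^\nu,\qquad c^\lambda_\nu\in\ZZ_{\geq0}.$$
The branching problem asks for the coefficients $c^\lambda_\nu$.

Thiem \cite[Theorem 4.5]{Th10} found them when $\lambda$ has one arc and $\cP$ is a chain on a subset $S$, and deduced a recursive algorithm for parabolic subgroups, whose posets are disjoint unions of chains. For the subgroups $U_S$, Lewis and Thiem \cite{LT11} determined which coefficients are nonzero, Bragg and Thiem \cite{BT14} computed them for rainbow supercharacters and some generalizations, and Ly \cite{Ly18} computed them for $U_{n-1}\subseteq U_n$. In another direction, Thiem and Venkateswaran \cite{TV09} treated groups between $U_{n-1}$ and $U_n$, and Marberg \cite{Ma12} described restriction to normal pattern subgroups.

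The first purpose of this paper is to solve the branching problem, for all $\lambda$ and $\nu$, on a class of subgroups that contains all of these. We require only that
$$i<j<k<l,\quad i\prec k,\quad j\prec k,\quad j\prec l\qquad\text{imply}\qquad i\prec l.$$
Following Klein, Lewis and Morales \cite{KLM14}, we call this the north-east property. Theorem \ref{BranchingRule} writes each coefficient as an explicit sum of positive products that involve only arc statistics of $\lambda$ and linear algebra on submatrices of $\nu$. No classification of the supercharacters of $U_\cP$ is needed. The same formula decomposes tensor products and superinduced supercharacters, and Theorem \ref{Greedy} shows that one greedily chosen term decides whether a coefficient is nonzero.

The second purpose is to show that this is where such rules stop. The north-east property says that $\cP$ contains no copy of a certain four-element poset $\cN$. By Theorem \ref{Universality}, if the four points of $\cN$ are replaced by chains, or by antichains, then the branching coefficients count the $\FF_q$-solutions of any given system of integer polynomial equations. Thus a family of posets closed under such replacements has coefficients governed by polynomials in $q$ \emph{if and only if} all its members are north-east (Corollary \ref{Dichotomy}). There is a similar boundary on the side of the supercharacter. Theorem \ref{OneArc} extends Thiem's one-arc theorem to every pattern subgroup, while two arcs already encode polynomial equations.

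Section \ref{Preliminaries} recalls the supercharacters of pattern groups and turns the branching problem into a count of vectors. Section \ref{SectionRule} proves the rule for north-east posets and draws its consequences. Section \ref{SectionBeyond} treats the remaining posets.

The north-east property was introduced in \cite{KLM14}, building on Haglund \cite{Ha98}, to count matrices of a given rank supported on a given set of cells. Stembridge \cite{St98} had shown that such counts are not always polynomial in $q$. Our problem differs in that the prescribed entries are arbitrary and the matrix must lie in a prescribed two-sided orbit. The idea of encoding equations by elementary sums and products, used in Section \ref{SectionBeyond}, goes back to von Staudt and Mn\"ev \cite{Mn88}; Shitov \cite{Sh16} applied it to matrix completion.

\section{Preliminaries}\label{Preliminaries}

This section fixes notation and records a counting formula that is valid for all pattern subgroups. We write $[i,l]=\{i,i+1,\ldots,l\}$ and $U_n=U_n(q)$, and we fix a nontrivial homomorphism $\vartheta:\FF_q^+\to\CC^\times$.

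\subsection{Pattern groups and their supercharacters}

A \emph{poset} $\cP$ on $[1,n]$ will always be a strict partial order $\prec$ such that $i\prec j$ implies $i<j$. Let $\fkn_\cP$ be the algebra of $n\times n$ matrices $X$ over $\FF_q$ with $X_{ij}=0$ unless $i\prec j$. The \emph{pattern group} of $\cP$ is $U_\cP=1+\fkn_\cP$. We identify $\nu\in\fkn_\cP^*$ with the array $(\nu_{ij})_{i\prec j}$ for which $\nu(X)=\sum_{i\prec j}\nu_{ij}X_{ij}$.

The group $U_\cP$ acts on both sides of $\fkn_\cP^*$, and the \emph{supercharacter} indexed by $\nu$ is
\begin{equation}\label{Definition}
\chi^\nu(1+X)=|U_\cP\nu|\avg_{u,v\in U_\cP}\vartheta\big(\nu(uXv)\big),
\end{equation}
where $\avg$ denotes the average. We use the following facts from \cite{DI08}. The function $\chi^\nu$ is a character that depends only on the orbit $U_\cP\nu U_\cP$, distinct orbits give orthogonal characters, and
\begin{equation}\label{Norm}
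\chi^\nu(1)=|U_\cP\nu|=|\nu U_\cP|,\qquad \langle\chi^\nu,\chi^\nu\rangle=|U_\cP\nu\cap\nu U_\cP|.
\end{equation}
One-sided orbits are affine subspaces, so both numbers are powers of $q$ that can be found by row reduction.

\subsection{Arcs and set-partitions}

An \emph{arc} $i\larc{a}l$ consists of $1\leq i<l\leq n$ and a label $a\in\FF_q^\times$. It indexes the supercharacter $\chi^{i\larc{a}l}$ of $U_n$ given by the functional $X\mapsto aX_{il}$, which has degree $q^{l-i-1}$. Let $\cM_n(q)$ be the set of finite multisets of arcs, and put
$$\chi^\lambda=\prod_{i\larc{a}l\in\lambda}\chi^{i\larc{a}l},\qquad\text{for }\lambda\in\cM_n(q).$$
Arcs are always counted with multiplicity, and $\lambda_{jk}\in\FF_q$ is the sum of the labels of the arcs of $\lambda$ from $j$ to $k$.

The set $\cS_n(q)$ of \emph{labeled set-partitions} consists of those $\lambda$ in which no two arcs share a left endpoint or a right endpoint. The supercharacters of $U_n$ are exactly the $\chi^\lambda$ with $\lambda\in\cS_n(q)$. They satisfy $\langle\chi^\lambda,\chi^\lambda\rangle=q^{|C(\lambda)|}$, where $C(\lambda)$ is the set of pairs of arcs $i\larc{}k$, $j\larc{}l$ with $i<j<k<l$ (see \cite[Section 2.3]{Th10}). Allowing multisets therefore covers all tensor products of supercharacters.

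\subsection{Branching coefficients}

For $\lambda\in\cM_n(q)$ and $\nu\in\fkn_\cP^*$, let $c^\lambda_\nu$ be the coefficient of $\chi^\nu$ in $\Res^{U_n}_{U_\cP}(\chi^\lambda)$, and let
$$b^\lambda_\nu=\avg_{X\in\fkn_\cP}\chi^\lambda(1+X)\overline{\vartheta(\nu(X))}.$$
Since $\chi^\lambda(1+uXv)=\chi^\lambda(1+X)$, formula (\ref{Definition}) gives
\begin{equation}\label{Normalization}
\langle\Res^{U_n}_{U_\cP}(\chi^\lambda),\chi^\nu\rangle=\chi^\nu(1)\,b^\lambda_\nu,\qquad\text{so}\qquad c^\lambda_\nu=\frac{\chi^\nu(1)}{\langle\chi^\nu,\chi^\nu\rangle}\,b^\lambda_\nu .
\end{equation}

List the arcs of $\lambda$ as $i_e\larc{a_e}l_e$ for $1\leq e\leq m$. Let $V=\FF_q^m$, with standard basis $v_1,\ldots,v_m$ and the usual dot product, and define
\begin{align*}
\cX_j&=\{x\in V\mid x(e)=a_e\text{ if }i_e=j,\text{ and }x(e)=0\text{ if }i_e>j\},\\
\cY_k&=\{y\in V\mid y(e)=1\text{ if }l_e=k,\text{ and }y(e)=0\text{ if }l_e<k\}.
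\end{align*}

\begin{lemma}\label{Counting}
For every poset $\cP$, the number $q^{mn}b^\lambda_\nu$ counts the choices of $x_j\in\cX_j$ and $y_k\in\cY_k$, for $1\leq j,k\leq n$, such that $x_j\cdot y_k=\nu_{jk}$ whenever $j\prec k$.
\end{lemma}

\begin{proof}
For $u,v\in U_n$ we have $a(uXv)_{il}=xXy$, where $x$ is $a$ times row $i$ of $u$, and $y$ is column $l$ of $v$. Hence
\begin{equation}\label{ArcAverage}
\chi^{i\larc{a}l}(1+X)=q^{l-i-1}\avg_{x,y}\vartheta(xXy)=q^{-n}\sum_{x,y}\vartheta(xXy),
\end{equation}
where $x$ runs over the $q^{n-i}$ rows whose first nonzero entry is $a$ in position $i$, and $y$ runs over the $q^{l-1}$ columns whose last nonzero entry is $1$ in position $l$. Multiplying over the arcs of $\lambda$,
$$\chi^\lambda(1+X)=q^{-mn}\sum_{x_j\in\cX_j,\ y_k\in\cY_k}\vartheta\Big(\sum_{j<k}(x_j\cdot y_k)X_{jk}\Big).$$
The lemma follows from orthogonality of the characters of the additive group $\fkn_\cP$.
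\end{proof}

\section{The branching rule for north-east posets}\label{SectionRule}

We first describe the posets in question, and then state and prove the rule. The section ends with its consequences for nonzero coefficients and for superinduction.

\subsection{North-east posets}

A poset is \emph{north-east} if
\begin{equation}\label{NE}
i<j<k<l,\quad i\prec k,\quad j\prec k,\quad j\prec l\qquad\text{imply}\qquad i\prec l.
\end{equation}
If (\ref{NE}) fails at $i,j,k,l$, then transitivity forces $i\not\prec j$ and $k\not\prec l$. Thus $\cP$ is north-east exactly when no four of its points, in their numerical order, induce the poset
$$\cN=\{1\prec3,\ 2\prec3,\ 2\prec4\},\qquad
U_\cN=\left\{\left(\begin{smallmatrix}1&0&*&0\\0&1&*&*\\0&0&1&0\\0&0&0&1\end{smallmatrix}\right)\right\}.$$

\head{Examples.} The following posets are north-east.
\begin{enumerate}
\item[(a)] Disjoint unions of chains, which give the parabolic subgroups of \cite{Th10}. More generally, all series-parallel posets, under any compatible numbering.
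\item[(b)] Posets for which $\fkn_\cP$ is a left ideal or a right ideal of $U_n-1$. These include the posets of all normal pattern subgroups.
\item[(c)] The posets $\{i\prec j\mid i<j,\ w(i)<w(j)\}$ of the groups $U_n\cap w^{-1}U_nw$, where the permutation $w$ avoids the pattern $3142$.
\end{enumerate}

\subsection{Restrictions}

Fix a north-east poset $\cP$, a multiset $\lambda\in\cM_n(q)$, and $\nu\in\fkn_\cP^*$. For $j\prec k$, let
$$I=\{i<j\mid i\prec k\},\qquad J=\{l>k\mid j\prec l\}.$$
By (\ref{NE}), every entry of $\nu$ in rows $I\cup\{j\}$ and columns $\{k\}\cup J$ is defined. Write this submatrix as
$$\begin{pmatrix}C_{jk}&M_{jk}\\ \nu_{jk}&R_{jk}\end{pmatrix},$$
where $M_{jk}$ is an $I\times J$ matrix, $C_{jk}$ is a column and $R_{jk}$ is a row. An empty set of rows or columns spans the zero space.

Call $(j,k)$ \emph{closed} if $\lambda$ has an arc $j\larc{}l$ with $l>k$, or if $R_{jk}$ is not in the row space of $M_{jk}$. Otherwise call it \emph{open}. An open pair is \emph{free} if $\lambda$ has an arc $i\larc{}k$ with $i<j$, or if $C_{jk}$ is not in the column space of $M_{jk}$. If $(j,k)$ is open and not free, then the Schur complement
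$$\sigma_{jk}=\nu_{jk}-tC_{jk},\qquad\text{where }tM_{jk}=R_{jk},$$
does not depend on the choice of $t$. Define
$$(\alpha_{jk},\beta_{jk})=\begin{cases}
(0,0),&\text{if $(j,k)$ is closed,}\\
(q^{-1},1),&\text{if $(j,k)$ is free,}\\
(1,1),&\text{if $(j,k)$ is open, not free, and $\sigma_{jk}=\lambda_{jk}$,}\\
(0,1),&\text{if $(j,k)$ is open, not free, and $\sigma_{jk}\neq\lambda_{jk}$.}
\end{cases}$$

Let $\cP_j=\{k\mid j\prec k\}\cup\{\infty\}$, in numerical order, and write $k^-$ for the predecessor of $k$ in $\cP_j$. For a sequence $s=(s_1,\ldots,s_n)\in\cP_1\times\cdots\times\cP_n$, put
$$d_{jk}(s)=|\{i<j\mid i\prec k<s_i\}|,\qquad |s|=|\{(i,k)\mid i\prec k<s_i\}|,$$
and
\begin{align*}
h_{jk}(s)&=|\{i\larc{}l\in\lambda\mid i<j<l\leq k\}|+d_{jk}(s)-\rk(M_{jk}),\qquad\text{for }j\prec k,\\
h_{j\infty}(s)&=|\{i\larc{}l\in\lambda\mid i<j<l\}|.
\end{align*}
With $\alpha_{j\infty}=1$, the \emph{$j$th weight} of $s$ is
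\begin{equation}\label{Weight}
w_j(s)=\alpha_{jk}\,q^{h_{jk}(s)}-\beta_{jk^-}\,q^{h_{jk^-}(s)},\qquad\text{where }k=s_j.
\end{equation}
The second term is $0$ when $k$ is the least element of $\cP_j$. Note that $h_{jk}(s)$ depends only on $s_1,\ldots,s_{j-1}$, and $w_j(s)$ only on $s_1,\ldots,s_j$. A sequence, or an initial segment of one, is \emph{admissible} if all its weights are positive.

\begin{thm}\label{BranchingRule}
Let $\cP$ be a north-east poset on $[1,n]$, let $\lambda\in\cM_n(q)$, and let $\nu\in\fkn_\cP^*$. The coefficient of $\chi^\nu$ in $\Res^{U_n}_{U_\cP}(\chi^\lambda)$ is
$$c^\lambda_\nu=\frac{\chi^\nu(1)}{\langle\chi^\nu,\chi^\nu\rangle}\sum_{s\ \mathrm{admissible}}q^{-|s|}\,w_1(s)w_2(s)\cdots w_n(s).$$
\end{thm}

To prove this, we choose the vectors $x_j$ of Lemma \ref{Counting} one at a time. Call $(x_1,\ldots,x_{j-1})\in\cX_1\times\cdots\times\cX_{j-1}$ \emph{consistent} if for each $k\in[1,n]$ there is a vector $y_k$ with
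\begin{equation}\label{Consistent}
y_k\in\cY_k,\qquad x_i\cdot y_k=\nu_{ik}\quad\text{for all $i<j$ with $i\prec k$}.
\end{equation}
The empty sequence is consistent. Conditions (\ref{Consistent}) prescribe the functional $f_k(x)=x\cdot y_k$ exactly on the subspace
$$W_{jk}=\spn\{v_e\mid l_e\leq k\}+\spn\{x_i\mid i<j,\ i\prec k\},$$
so a consistent sequence leaves $q^{m-\dim W_{jk}}$ choices for $y_k$. Put $W_{j\infty}=V$. The north-east property gives
\begin{equation}\label{Flag}
W_{jk}\subseteq W_{jl},\qquad\text{for $k<l$ in $\cP_j$.}
\end{equation}
The \emph{type} of $(x_1,\ldots,x_{j-1})$ is $(s_1,\ldots,s_{j-1})$, where $s_i$ is the least $k\in\cP_i$ with $x_i\in W_{ik}$. By (\ref{Flag}), if $i\prec k$, then $x_i\notin W_{ik}$ exactly when $k<s_i$. Therefore, for $k\in[1,n]$,
\begin{equation}\label{Dimension}
\dim W_{jk}=g_k+d_{jk}(s),\qquad\text{where }g_k=|\{e\mid l_e\leq k\}|.
\end{equation}
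The next lemma shows that the number of ways to continue depends only on the type.

\begin{lemma}\label{Extension}
Let $(x_1,\ldots,x_{j-1})$ be consistent of type $(s_1,\ldots,s_{j-1})$, and let $s_j\in\cP_j$. Then there are exactly $q^{g_j}w_j(s)$ consistent extensions $(x_1,\ldots,x_j)$ of type $(s_1,\ldots,s_j)$. Moreover, if $\cP_j=\{k_1<\cdots<k_p<\infty\}$, then
\begin{equation}\label{Chain}
\alpha_{jk_1}q^{h_{jk_1}(s)}\leq\beta_{jk_1}q^{h_{jk_1}(s)}\leq\alpha_{jk_2}q^{h_{jk_2}(s)}\leq\cdots\leq\beta_{jk_p}q^{h_{jk_p}(s)}\leq q^{h_{j\infty}(s)}.
\end{equation}
\end{lemma}

\begin{proof}
A functional on a subspace can be extended to take any value at a vector outside that subspace. Thus $x\in\cX_j$ gives a consistent extension if and only if $f_l(x)=\nu_{jl}$ for all $l\succ j$ with $x\in W_{jl}$. Put $A_\infty=\cX_j$, and for $k\succ j$ put
\begin{align*}
B_k&=\{x\in\cX_j\cap W_{jk}\mid f_l(x)=\nu_{jl}\text{ for all $l\succ j$ with $l>k$}\},\\
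A_k&=\{x\in B_k\mid f_k(x)=\nu_{jk}\}.
\end{align*}
By (\ref{Flag}) these sets are well defined, they satisfy
$$A_{k_1}\subseteq B_{k_1}\subseteq A_{k_2}\subseteq\cdots\subseteq B_{k_p}\subseteq A_\infty,$$
and $A_k\cap W_{jk^-}=B_{k^-}$. The consistent extensions with $s_j=k$ are therefore given by the elements of $A_k\setminus B_{k^-}$, where $B_{k^-}=\emptyset$ if $k$ is least in $\cP_j$. Both assertions will follow from
\begin{equation}\label{Sizes}
|A_k|=\alpha_{jk}\,q^{g_j+h_{jk}(s)},\qquad |B_k|=\beta_{jk}\,q^{g_j+h_{jk}(s)}.
\end{equation}
The formula for $|A_\infty|$ holds because the unconstrained coordinates in $\cX_j$ are those with $i_e<j$.

Let $k\succ j$, and let $I$ and $J$ be as above. Parametrize $W_{jk}$ by the linear surjection
$$(t,z)\longmapsto x=\sum_{i\in I}t_ix_i+\sum_{e:\ l_e\leq k}z_ev_e.$$
Its fibers have equal size, so we may compute proportions in $W_{jk}$ using $(t,z)$.

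If $i_e\geq j$, then $x_i(e)=0$ for all $i\in I$. Hence $x\in\cX_j$ is impossible if some arc has $i_e=j$ and $l_e>k$. If there is no such arc, then $x\in\cX_j$ says that, among the arcs with $l_e\leq k$,
\begin{equation}\label{zConditions}
z_e=a_e\ \text{ if }i_e=j,\qquad z_e=0\ \text{ if }i_e>j.
\end{equation}
For $l\in J$ we have $f_l(x_i)=\nu_{il}$ for $i\in I$, and $f_l(v_e)=0$ whenever $l_e\leq k$. The other conditions defining $B_k$ therefore say that
\begin{equation}\label{tConditions}
tM_{jk}=R_{jk}.
\end{equation}
So $B_k$ is nonempty exactly when $(j,k)$ is open. In that case (\ref{Dimension}) gives
$$\log_q|B_k|=g_k+d_{jk}(s)-|\{e\mid j\leq i_e,\ l_e\leq k\}|-\rk(M_{jk})=g_j+h_{jk}(s).$$

Finally, suppose that $(j,k)$ is open. On the affine space defined by (\ref{zConditions}) and (\ref{tConditions}),
$$f_k(x)=tC_{jk}+\lambda_{jk}+\sum_{e:\ i_e<j,\ l_e=k}z_e.$$
This affine function is nonconstant if and only if the last sum is nonempty, or some $t'$ has $t'M_{jk}=0$ and $t'C_{jk}\neq0$. That is, it is nonconstant exactly when $(j,k)$ is free, and then $|A_k|=|B_k|/q$. Otherwise its constant value is $\nu_{jk}-\sigma_{jk}+\lambda_{jk}$, so $A_k=B_k$ if $\sigma_{jk}=\lambda_{jk}$, and $A_k=\emptyset$ if not. This proves (\ref{Sizes}).
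\end{proof}

\begin{proof}[Proof of Theorem \ref{BranchingRule}]
By Lemma \ref{Extension} and induction, the types of consistent sequences are exactly the admissible initial segments, and an admissible $s$ is the type of $\prod_jq^{g_j}w_j(s)$ consistent sequences $(x_1,\ldots,x_n)$. By (\ref{Dimension}), each of these has
$$\prod_{k=1}^nq^{m-g_k-d_{n+1,k}(s)}=q^{mn-|s|}\prod_{k=1}^nq^{-g_k}$$
choices of $(y_1,\ldots,y_n)$. Lemma \ref{Counting} now gives
\begin{equation}\label{bFormula}
b^\lambda_\nu=\sum_{s\ \mathrm{admissible}}q^{-|s|}\,w_1(s)\cdots w_n(s),
\end{equation}
and the theorem follows from (\ref{Normalization}).
\end{proof}

\head{Remarks.}
\begin{enumerate}
\item[(a)] A positive weight has the form $q^a$ or $q^a-q^b$ with $a>b$. Thus $c^\lambda_\nu$ is a power of $q$ times a polynomial in $q-1$ with nonnegative integer coefficients. This polynomial depends only on $\cP$, the unlabeled arcs of $\lambda$, the ranks of the $M_{jk}$, and which of the four cases holds at each pair $j\prec k$.
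\item[(b)] If $\cP$ is the total order and $\lambda$ is the multiset union of two set-partitions, then the theorem gives the tensor product coefficients of $U_n$.
\end{enumerate}

\head{Examples.} Let $\lambda=\{i\larc{a}l\}$, let $\cP$ be a chain on a set $S\subseteq[i+1,l-1]$ of size $p\geq1$, and let $\nu=0$. In an admissible sequence, every nonmaximal $j\in S$ has $s_j$ equal to its successor in $S$, with at most one exception, at which $s_j=\infty$. The points outside $S$ contribute the factor $q^{l-i-1-p}$. Apart from this factor, the sequence with no exception contributes $q$, and each of the other $p-1$ contributes $q-1$. We recover the coefficient $q^{l-i-1-p}(p(q-1)+1)$ of $\One$ in \cite[Theorem 4.5]{Th10}.

For a subgroup that is neither parabolic nor normal, let $n=8$ and $\lambda=\{1\larc{}8,\,2\larc{}7\}$, and let the relations of $\cP$ be $j\prec k$ for $j\in\{3,4\}$ and $k\in\{5,6\}$. Only $s_3$ and $s_4$ can vary, and the other weights have product $q^6$. For $\nu=0$ the admissible sequences are
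$$\begin{array}{c|cccc}
(s_3,s_4)&(5,5)&(5,\infty)&(\infty,5)&(\infty,\infty)\\ \hline
|s|&0&2&2&4\\
w_3w_4&1&q^2-1&(q^2-1)q&(q^2-1)(q^2-q).
\end{array}$$
If instead $\nu_{36}=\nu_{45}=1$ and $\nu_{35}=\nu_{46}=0$, then only $(\infty,\infty)$ is admissible, and $c^\lambda_\nu=q^2(q^2-1)(q^2-q)$.

\subsection{Nonzero coefficients}

The \emph{greedy procedure} builds a sequence $s'$ as follows. For $j=1,\ldots,n$ in turn, let $s'_j$ be the least element of $\cP_j$ that makes $w_j(s')$ positive. If there is no such element, then the procedure fails. The following theorem does for all north-east posets what the matching criterion of \cite{LT11} does for the subgroups $U_S$.

\begin{thm}\label{Greedy}
Let $\cP$ be north-east. Then $c^\lambda_\nu\neq0$ if and only if the greedy procedure does not fail.
\end{thm}

\begin{proof}
If the procedure succeeds, then $s'$ is admissible and $c^\lambda_\nu>0$. Conversely, let $s$ be admissible. We show by induction on $j$ that $s'_1,\ldots,s'_{j-1}$ exist and that
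\begin{equation}\label{Domination}
d_{jk}(s')\leq d_{jk}(s),\qquad\text{for all }k\in[1,n].
\end{equation}
This is clear for $j=1$, so assume it for some $j\leq n$. For $k\in\cP_j$ write $h_k=h_{jk}(s)$ and $h'_k=h_{jk}(s')$. Then $h'_k\leq h_k$ and $h'_\infty=h_\infty$. Let $w'(k)$ be the weight that results from choosing $s'_j=k$. Both initial segments are admissible, so (\ref{Chain}) holds for both. In particular, $w'(k)\geq0$.

We claim that if $k\in\cP_j$, $k\geq s_j$, and $w'$ vanishes at every element of $\cP_j$ from $s_j$ to $k$, then $h'_k<h_k$. For $k=s_j$ this follows from
$$\alpha_{jk}q^{h'_k}=\beta_{jk^-}q^{h'_{k^-}}\leq\beta_{jk^-}q^{h_{k^-}}<\alpha_{jk}q^{h_k}.$$
For $k>s_j$ we have $\beta_{jk^-}=1$, by (\ref{Chain}) and $\alpha_{js_j}>0$. Induction on $k$ and (\ref{Chain}) then give
$$\alpha_{jk}q^{h'_k}=q^{h'_{k^-}}<q^{h_{k^-}}\leq\alpha_{jk}q^{h_k},$$
which proves the claim.

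Since $h'_\infty=h_\infty$, some $w'(k)$ is positive, so $s'_j$ exists. In passing from $j$ to $j+1$, each side of (\ref{Domination}) grows by $0$ or $1$. The left side grows without the right only if $j\prec k$ and $s_j\leq k<s'_j$. For such $k$ the claim shows that (\ref{Domination}) was strict, so it remains true.
\end{proof}

\subsection{Superinduction}

For a superclass function $\chi$ of $U_\cP$, superinduction is given by
$$\SInd_{U_\cP}^{U_n}(\chi)(1+X)=\frac{1}{|U_n||U_\cP|}\sum_{\substack{u,v\in U_n\\ uXv\in\fkn_\cP}}\chi(1+uXv),$$
and it is adjoint to restriction \cite{DI08}. Combining this with (\ref{Normalization}) gives the following extension of \cite[Corollary 4.8]{Th10}, which treats the trivial character of a block diagonal subgroup with two blocks.

\begin{cor}
If $\cP$ is north-east and $\nu\in\fkn_\cP^*$, then
$$\SInd_{U_\cP}^{U_n}(\chi^\nu)=\chi^\nu(1)\sum_{\lambda\in\cS_n(q)}q^{-|C(\lambda)|}\,b^\lambda_\nu\,\chi^\lambda,$$
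where $b^\lambda_\nu$ is given by \textup{(\ref{bFormula})}.
\end{cor}

\head{Remark.} The last remark of \cite{Th10} suggests that, for all pattern groups, $\SInd(\chi^\nu)$ may be a multiple of $\chi^{\tilde\nu}\otimes\SInd(\One)$, where $\tilde\nu$ is the extension of $\nu$ by zero. The inclusion $U_\cN\subseteq U_4$ is a counterexample. Let $\nu(X)=X_{13}$, and write $E_{ij}$ for the matrix units. The two-sided $U_4$-orbit of $E_{23}$ consists of the matrices $E_{23}+aE_{13}+bE_{24}+abE_{14}$. Thus $\chi^{\tilde\nu}(1+E_{23})=0$, while $\SInd(\chi^\nu)(1+E_{23})$ is a positive multiple of $\sum_{ab=0}\vartheta(a)=q-1$.

\section{Arbitrary pattern subgroups}\label{SectionBeyond}

This section first shows what goes wrong when the north-east property fails. It then gives the rule that survives for every poset.

\subsection{A dichotomy}

A \emph{chain blow-up} of a poset $\cP$ is obtained by replacing the points $1,\ldots,n$ with consecutive, possibly empty, intervals $K_1<\cdots<K_n$. Each interval is ordered as a chain, and for $i\neq j$ the points of $K_i$ are below those of $K_j$ exactly when $i\prec j$. An \emph{antichain blow-up} is defined in the same way, with no relations inside the intervals.

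\begin{thm}\label{Universality}
Let $N(q)$ be the number of solutions over $\FF_q$ of a finite system of polynomial equations with integer coefficients. There are an antichain blow-up $\cP$ of $\cN$ on a set $[1,2m]$ and an integer array $\nu$ with the following property. For every $q$, the irreducible character $\chi^\lambda$ with
$$\lambda=\{e\larc{1}(2m+1-e)\mid 1\leq e\leq m\}$$
contains the linear character $\chi^\nu$ of $U_\cP$ with multiplicity exactly $N(q)$. For the chain blow-up with the same intervals, and $\nu$ extended by zero, $b^\lambda_\nu=q^{-\epsilon}N(q)$, where $\epsilon$ is the number of relations inside the intervals.
\end{thm}

We first rewrite the equations as conditions on leading principal minors.

\begin{lemma}\label{Minors}
There are integers $k,p$ and integer matrices $G$ and $H$, of sizes $k\times p$ and $p\times k$, such that for every $q$ there are exactly $N(q)$ matrices $Z\in\FF_q^{k\times k}$ for which all leading principal minors of
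$$T(Z)=\begin{pmatrix}Z&-G\\H&1_p\end{pmatrix}$$
are equal to $1$.
\end{lemma}

\begin{proof}
Introduce new variables for partial products and for copies of old variables. This does not change $N(q)$, and it lets us assume that each equation is either affine-linear over $\ZZ$, or of the form $z_c=z_az_b$ with $a,b,c$ distinct. Say there are $r-1$ equations of the second kind. Number the variables $z_{r+1},\ldots,z_k$, and set $z_r=1$. Consider the following conditions on a $k\times k$ matrix $Y$.
\begin{enumerate}
\item[(1)] $Y_{ab}=0$ if $a>b$ or $r<a<b$.
\item[(2)] $\sum_{a\geq r}\gamma_aY_{ra}=0$, for each linear equation $\sum_{a\geq r}\gamma_az_a=0$.
\item[(3)] If the $u$th equation of the second kind is $z_c=z_az_b$, then $Y_{ua}=Y_{ra}$, $Y_{uc}=Y_{ua}$, and $Y_{ud}=0$ for $d\notin\{u,a,c\}$.
\item[(4)] For the same equation, $Y_{rc}=Y_{uc}Y_{rb}$.
\end{enumerate}
Setting $z_a=Y_{ra}$ gives a bijection from the matrices $Y\in U_k$ satisfying (1)--(4) to the solutions of the system.

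Each condition in (1)--(3) is linear and involves a single row or a single column of $Y$. It therefore has the form $hYg=0$, for an integer row $h$ and an integer column $g$, and is equivalent to $\det(1+Ygh)=1$. Condition (3) includes $Y_{ub}=0$, or $\det(1+YE_{bu})=1$. Given this,
$$\det\big(1+Y(E_{bu}+E_{cr})\big)=\det\begin{pmatrix}1+Y_{ub}&Y_{uc}\\Y_{rb}&1+Y_{rc}\end{pmatrix}=1+Y_{rc}-Y_{uc}Y_{rb},$$
which equals $1$ exactly when (4) holds.

Starting from $D_0=0$, make a list of matrices by appending $gh,\,0$ for each condition in (1)--(3), and $E_{bu},\,E_{bu}+E_{cr},\,E_{bu},\,0$ for each condition in (4). Call the list $D_0,\ldots,D_p$. Then (1)--(4) hold if and only if $\det(1+YD_t)=1$ for all $t$. Also, $D_t-D_{t-1}=g_th_t$ for an integer column $g_t$ and an integer row $h_t$. Let $G$ have columns $g_1,\ldots,g_p$, and let $H$ have rows $h_1,\ldots,h_p$. By taking a Schur complement, the leading principal minor of $T(Z)$ of size $k+t$ is $\det(Z+D_t)$.

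If all leading principal minors of $T(Z)$ are $1$, then $\det Z=1$ and $Y=Z^{-1}$ satisfies (1)--(4). By (1) the matrix $Z$ is upper-triangular, and its leading minors then force $Z,Y\in U_k$. Conversely, if $Y\in U_k$ satisfies (1)--(4), then all leading principal minors of $T(Y^{-1})$ are $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Universality}]
In the notation of Lemma \ref{Minors}, let $m=k+p$, $n=2m$ and $\bar\jmath=n+1-j$. Let $\cP$ be either blow-up of $\cN$ with intervals of sizes $k,p,p,k$, and let $\epsilon$ be its number of relations inside the intervals. For $i,j\leq m$, we have $i\prec\bar\jmath$ unless both $i\leq k$ and $j\leq k$. For these relations set $\nu_{i\bar\jmath}=T(Z)_{ij}$, which is an integer independent of $Z$. All other relations lie inside an interval, and there we let $\nu$ be $0$.

Apply Lemma \ref{Counting}. The vectors $x_1,\ldots,x_m$ range over the rows of a unipotent lower-triangular matrix $L$, and $y_{\bar1},\ldots,y_{\bar m}$ range over the columns of a unipotent upper-triangular matrix $R$. The equations between them say that $LR=T(Z)$ for some $Z$. The map $(L,R)\mapsto LR$ is a bijection onto the matrices whose leading principal minors are all $1$. Hence there are $N(q)$ such pairs.

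The other $n$ vectors are the $y_j$ with $j\leq m$ and the $x_i$ with $i>m$, and each ranges over all of $V$. Each is required only to be orthogonal to certain rows of $L$, or to certain columns of $R$. These conditions are independent, and there are $\epsilon$ of them in all. Thus
$$b^\lambda_\nu=q^{-mn}q^{mn-\epsilon}N(q)=q^{-\epsilon}N(q).$$
The character $\chi^\lambda$ is irreducible since $C(\lambda)=\emptyset$. For the antichain blow-up we have $\epsilon=0$ and $\fkn_\cP^2=0$, so $\chi^\nu$ is linear and $c^\lambda_\nu=b^\lambda_\nu$.
\end{proof}

Call a family of posets \emph{stable} if it is closed under chain blow-ups, or closed under antichain blow-ups. Parabolic subgroups give a family of the first kind, and normal pattern subgroups give one of the second. The north-east posets are closed under both. Indeed, if two points of a copy of $\cN$ in a blow-up lie in one interval, then the relations of $\cN$ force all four to lie there, which is impossible.

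Say that $\cP$ has \emph{polynomial branching} if there is a finite set $\Phi\subseteq\QQ[t,t^{-1}]$ such that $c^\lambda_\nu\in\{f(q)\mid f\in\Phi\}$ for all $q$, all $\lambda\in\cS_n(q)$ and all $\nu\in\fkn_\cP^*$. This is a weak requirement, since the choice of $f$ may depend on $q$, $\lambda$ and $\nu$ in any way.

\begin{cor}\label{Dichotomy}
For a stable family $\cF$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every poset in $\cF$ is north-east.
\item[(b)] Every poset in $\cF$ has polynomial branching.
\end{enumerate}
For fixed $q$, the problem of deciding whether $c^\lambda_\nu\neq0$, given $\cP\in\cF$, $\lambda$ and $\nu$, is solvable in polynomial time if these conditions hold, and is $\mathsf{NP}$-hard if they fail.
\end{cor}

\begin{proof}
Assume (a). For fixed $\cP$ and $\lambda\in\cS_n(q)$, the data that enter (\ref{bFormula}) take finitely many values, and $c^\lambda_\nu/b^\lambda_\nu$ is a power of $q$ with exponent between $0$ and $n^2$. This gives (b). Theorem \ref{Greedy} gives a polynomial-time algorithm, since it requires only $O(n^2)$ row reductions and comparisons of weights.

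If (a) fails, then $\cF$ contains all chain blow-ups of $\cN$, or all antichain blow-ups. Apply Theorem \ref{Universality} to $z_2^2=z_1^3-z_1$. This elliptic curve has Frobenius trace $0$ over $\FF_3$, so $N(q)=q-2(-3)^r$ for $q=9^r$. If (b) held, then one Laurent polynomial $f$ would satisfy $f(9^r)=N(9^r)$ for infinitely many $r$. Then $(f(t)-t)^2=4t$, which is impossible.

Finally, an instance of $3$-SAT is a system over $\FF_q$ with an equation $z^2=z$ for each variable and a cubic equation for each clause. The construction in Theorem \ref{Universality} takes polynomial time on such systems, and it gives $c^\lambda_\nu\neq0$ exactly when there is a solution.
\end{proof}

\head{Remark.} The north-east posets thus form the unique largest stable family with polynomial branching. The corollary is a statement about families, and it does not determine which individual posets containing $\cN$ have polynomial branching.

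\subsection{Supercharacters with few arcs}

Let $\cP$ be any poset on $[1,n]$. For $A\subseteq[1,n]$, let $\FF_q^A\subseteq\FF_q^n$ be the space of vectors supported in $A$, and let
$$A^\uparrow=\{k\mid j\prec k\text{ for some }j\in A\},\qquad A^\downarrow=\{j\mid j\prec k\text{ for some }k\in A\}.$$
For $x,y\in\FF_q^n$, let $x\otimes y\in\fkn_\cP^*$ be the functional $X\mapsto xXy$. Given an arc $i\larc{a}l$, let $\cA$ be the set of pairs $(x,y)$ whose respective supports $A$ and $B$ are antichains of $\cP$, and for which
$$x_i=a,\qquad y_l=1,\qquad A\subseteq[i,l-1],\qquad B\setminus\{l\}\subseteq A^\uparrow\cap[i,l-1].$$

\begin{thm}\label{OneArc}
For every poset $\cP$ and every arc $i\larc{a}l$,
$$\Res^{U_n}_{U_\cP}(\chi^{i\larc{a}l})=\sum_{(x,y)\in\cA}\chi^{x\otimes y}.$$
Each summand is irreducible, of degree $q^{|A^\uparrow\cap B^\downarrow|}$. Two summands are equal if and only if their functionals $x\otimes y$ are equal.
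\end{thm}

\begin{proof}
Let $(x,y)\in\cA$, and put $A^+=A^\uparrow\cap[i,l-1]$ and $D=A^\uparrow\cap B^\downarrow\subseteq A^+$. As $u$ and $v$ run over $U_\cP$, the vectors $xu$ and $vy$ are uniformly distributed on $x+\FF_q^{A^\uparrow}$ and $y+\FF_q^{B^\downarrow}$. For $X\in\fkn_\cP$, the row $xuX$ is supported in $A^\uparrow$ and the column $Xvy$ is supported in $[1,l-1]$. So the functionals $X\mapsto xXvy$ are the $x\otimes y'$ with $y'\in y+\FF_q^D$. These are distinct, since each point of $D$ lies above a point of $A$. By (\ref{Definition}) and (\ref{Norm}),
\begin{equation}\label{RankOne}
\chi^{x\otimes y}(1+X)=\sum_{y'\in y+\FF_q^D}\ \avg_{x'\in x+\FF_q^{A^+}}\vartheta(x'Xy').
\end{equation}
The arrays $x\otimes(vy-y)$ are supported in the rows $A$, and the arrays $(xu-x)\otimes y$ in the rows $A^\uparrow$. As $A\cap A^\uparrow=\emptyset$, the two one-sided orbits of $x\otimes y$ meet in one point, and $\chi^{x\otimes y}$ is irreducible by (\ref{Norm}).

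In (\ref{ArcAverage}), the entries of the row vector in positions $l,\ldots,n$ have no effect. Thus
$$\chi^{i\larc{a}l}(1+X)=\sum_{x'}\avg_{y'}\vartheta(x'Xy'),$$
where $x'\in\FF_q^{[i,l-1]}$ has $x'_i=a$, and $y'\in\FF_q^{[1,l]}$ has $y'_l=1$. Sort the $x'$ by their restriction $x$ to the set $A$ of minimal elements of their support. The class of $x$ is $x+\FF_q^{A^+}$. For $x'$ in this class and $X\in\fkn_\cP$, it is enough to average over the $y'$ supported in $A^+\cup\{l\}$. There are $q^{|A^+|}$ of these $y'$ and $q^{|A^+|}$ of these $x'$, so we may instead sum over $y'$ and average over $x'$. Now sort these $y'$ by their restriction $y$ to the set $B$ of maximal elements of their support. The pairs $(x,y)$ that occur are those of $\cA$, and the class of $y$ is $y+\FF_q^D$. By (\ref{RankOne}), this class contributes $\chi^{x\otimes y}(1+X)$.

For the last assertion, order the relations of $\cP$ by setting $(j,k)\leq(j',k')$ if $j'\preceq j$ and $k\preceq k'$. The two-sided action adds to $\nu_{jk}$ a combination of entries in strictly larger positions. It therefore preserves the maximal positions in the support of $\nu$, and the entries there. Every position in the support of $x\otimes y$ is maximal in that support, because $A$ and $B$ are antichains. Hence an orbit contains at most one such functional.
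\end{proof}

When $\cP$ is a chain on a set $S$, an antichain contains at most one point of $S$, and the coordinates of $x$ in $[i+1,l-1]\setminus S$ are arbitrary. Theorem \ref{OneArc} then reduces to the four cases of \cite[Theorem 4.5]{Th10}. We end by noting that with two arcs the coefficients are no longer polynomial.

\begin{proposition}
Given finitely many nonzero polynomials in $\ZZ[z_1,\ldots,z_r]$, there are a poset $\cP$ on some $[1,n]$ and an integer array $\nu$ such that, for $\lambda=\{1\larc{1}n,\ 2\larc{1}(n-1)\}$ and every $q$, the coefficient $c^\lambda_\nu$ is the number of their common zeros in $(\FF_q^\times)^r$.
\end{proposition}

\begin{proof}
We use a poset whose relations all go from $[1,p]$ to $[p+1,n]$, where $2\leq p\leq n-2$. Any set of such relations is a poset with $\fkn_\cP^2=0$, so $c^\lambda_\nu=b^\lambda_\nu$. In Lemma \ref{Counting}, the vectors $x_j$ with $j>p$ and $y_k$ with $k\leq p$ are unconstrained, and they account for the factor $q^{2n}$. So $c^\lambda_\nu$ counts the choices of the remaining vectors in $\FF_q^2$, and we are free to prescribe any of their products $x_j\cdot y_k$.

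Write $x$-vectors as $(\cdot,\cdot)$ and $y$-vectors as $[\cdot,\cdot]$. The conditions $x_2\cdot y_n=x_1\cdot y_{n-1}=0$ force $x_1=(1,0)$, $x_2=(0,1)$, $y_n=[1,0]$ and $y_{n-1}=[0,1]$. Hence we may also prescribe any coordinate of a further vector. For each variable, introduce an $x$-vector and a $y$-vector with first coordinates $0$ and product $1$. These are $(0,z)$ and $[0,z^{-1}]$, for an arbitrary $z\in\FF_q^\times$.

From $(t,0)$ with $t\neq0$, construct in turn
$$[t^{-1},-1],\qquad(tz,z),\qquad[(tz)^{-1},0],\qquad(tz,0).$$
From $(t,0)$, a vector $(u,1)$ and an integer $\gamma$, construct in turn
$$[t^{-1},-ut^{-1}],\qquad(u+\gamma t,1).$$
Each new vector is uniquely determined by fixed integer values of its products with two linearly independent earlier vectors. Starting from $x_1$, the first construction produces $(t,0)$ for any monomial $t$. Starting from $x_2$, the second then produces $(f(z_1,\ldots,z_r),1)$ for each given polynomial $f$. It remains to require that the product of each of these last vectors with $y_n$ be $0$.
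\end{proof}

\end{document}
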